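\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Sphere maps and ball complements via lines]{Rational sphere maps and proper maps of ball complements via restriction to lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Al Helal, Lebl, and Nandi on
rational maps that send $m$ concentric spheres to concentric spheres:
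if the degree is below $m$, or at most $m$ for a polynomial, then up to a
unitary the map is a direct sum of homogeneous sphere maps.
Each degree bound comes from counting the zeros of a single polynomial in
one variable.
We also prove their characterization of proper maps of ball complements
without the rationality theorem of Forstneri\v{c}.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about proper holomorphic maps between the unit balls
$\bB_n \subset \C^n$ and $\bB_N \subset \C^N$, $n \geq 2$, concerns rational
maps.  For $N=n$ there are only the automorphisms, by
Alexander~\cite{alexander}.  Nonrational maps appear already for $N=n+1$, by
Dor~\cite{dor}, but Forstneri\v{c}~\cite{forstneric} showed that enough
boundary regularity forces rationality.  The homogeneous maps were classified
by Rudin~\cite{rudin} and the polynomial ones by
D'Angelo~\cite{dangelo-polynomial}, whose book~\cite{dangelo-book} surveys the
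subject.

Al Helal, Lebl, and Nandi~\cite{aln} replaced balls by their complements and
differences, and were led to maps that respect several spheres at once.
We write a rational map as $f=\frac{p}{q}$ in lowest terms, so that no
nonconstant polynomial divides $q$ and all components of $p$.  Its poles are
the zeros of $q$, and its degree is $\max\{\deg p,\deg q\}$.
We put $\inner{z,w}=\sum z_j\bar{w}_j$.

\begin{definition}[\cite{aln}]
Let $1 \leq m \leq \infty$.  We call a rational map
$f \colon \C^n \dashrightarrow \C^N$ an \emph{$m$-fold sphere map} if for $m$
distinct radii $r_j>0$ it has no poles on $r_jS^{2n-1}$ and has constant norm
$R_j>0$ there.  A \emph{homogeneous sphere map} is a homogeneous polynomial
map, possibly of degree zero, whose norm on $S^{2n-1}$ is a positive constant.
\end{definition}

Our main purpose is a new proof of the following result, to which the greater
part of~\cite{aln} is devoted.

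\begin{theorem}[{\cite[Theorem~1.4]{aln}}] \label{thm:mfold}
Let $n \geq 2$, and let $f \colon \C^n \dashrightarrow \C^N$ be a rational
$m$-fold sphere map.  Assume one of the following:
\begin{enumerate}
\item $m<\infty$, $f$ is a polynomial, and $\deg f \leq m$;
\item $m<\infty$ and $\deg f \leq m-1$;
\item $m=\infty$.
\end{enumerate}
Then $f$ is a polynomial, and it maps each sphere $rS^{2n-1}$, $r>0$, into a
sphere $RS^{2N-1}$, $R>0$.  In particular it is an $\infty$-fold sphere map.
Furthermore,
\begin{equation} \label{eq:normalform}
f = U(h_1 \oplus \cdots \oplus h_k \oplus 0),
\end{equation}
where $U$ is a unitary map of $\C^N$, the $h_j \colon \C^n \to \C^{\ell_j}$ are
homogeneous sphere maps, and $\ell_1+\cdots+\ell_k \leq N$.
\end{theorem}

The only earlier proof we know is the one in~\cite{aln}; the
sequel~\cite{annuli} quotes both the theorem and its main lemma.  That proof
expands $\norm{p}^2$ in a Newton series with divided differences as
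coefficients, by one induction for polynomial maps and another for rational
maps.  The degrees of the remainders are controlled by Huang's
lemma~\cite{huang} and D'Angelo's inequality $\deg q \leq \deg p$.  The
denominator is then removed using positivity of a coefficient matrix and
D'Angelo's theorem on maps with equal norms.

We replace all of these steps by two counts of zeros.  If $f$ is a polynomial
and $u,v$ are unit vectors, then
\[
t \mapsto \norm{f(tu)}^2-\norm{f(tv)}^2
\quad\text{vanishes at}\quad 0,\pm r_1,\ldots,\pm r_m .
\]
If instead $f$ has a pole $w \neq 0$, then
\[
s \mapsto \inner{p(sw),p(w)}
\quad\text{vanishes at}\quad
\frac{r_1^2}{\norm{w}^2},\ldots,\frac{r_m^2}{\norm{w}^2} .
\]
The second count rests on the classical reflection identity.  That identity is
used away from the poles in~\cite[Lemma~2.1]{aln}; the new step is to use it
at a pole, for all $m$ spheres at once.  The hypothesis $n \geq 2$ serves only
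to find a suitable pole other than the origin, and the function $\frac{1}{z}$
shows that it cannot be dropped.

Restriction to lines, this time tangent to the sphere, also gives an
elementary proof of another of the principal results of~\cite{aln}.

\begin{theorem}[{\cite[Theorem~1.1]{aln}}] \label{thm:complements}
Let $n \geq 2$.  Every proper holomorphic map
$f \colon \C^n \setminus \overline{\bB_n} \to \C^N \setminus \overline{\bB_N}$
is the restriction of a polynomial that maps $\bB_n$ properly to $\bB_N$.

In the other direction, a polynomial $p$ that maps $\bB_n$ properly to $\bB_N$
sends $\C^n \setminus \overline{\bB_n}$ into
$\C^N \setminus \overline{\bB_N}$, and it does so properly provided that
$\norm{p(z)} \to \infty$ as $\norm{z} \to \infty$.
\end{theorem}

The hard point is that $f$ is a polynomial, and~\cite{aln} obtains it from
Forstneri\v{c}'s theorem.  We prove it directly with a Gram matrix and
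Liouville's theorem.  We do not revisit the results of~\cite{aln} on ball
differences.

Section~\ref{sec:mfold} contains the proof of Theorem~\ref{thm:mfold},
followed by examples showing that its bounds are sharp.
Section~\ref{sec:complements} contains the proof of
Theorem~\ref{thm:complements}.  The two sections are independent, and neither
relies on any result from the works cited above.

\section{\texorpdfstring{$m$}{m}-fold sphere maps}
\label{sec:mfold}

We treat polynomials first and then reduce the rational case to them.

\subsection{Polynomial \texorpdfstring{$m$}{m}-fold sphere maps}

Both lemmas of this subsection are valid for all $n \geq 1$.

\begin{lemma} \label{lem:radial}
Let $m<\infty$, and let $f \colon \C^n \to \C^N$ be a polynomial $m$-fold
sphere map with $\deg f \leq m$.  Then $\norm{f(z)}$ depends only on
$\norm{z}$.
\end{lemma}

\begin{proof}
For unit vectors $u$ and $v$, the function $\norm{f(tu)}^2-\norm{f(tv)}^2$ is a
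polynomial of degree at most $2m$ in the real variable $t$.  It vanishes at the
$2m+1$ points $0,\pm r_1,\ldots,\pm r_m$, hence identically.
\end{proof}

The normal form follows by comparing coefficients.  The orthogonality argument
is known; see D'Angelo and Xiao~\cite[Section~4]{dx-regularity}, and
see~\cite{dx-complexity} for their characterization of sums of tensor powers by
unitary symmetry.

\begin{lemma} \label{lem:normalform}
Let $f \colon \C^n \to \C^N$ be a nonzero polynomial map such that
$\norm{f(z)}$ depends only on $\norm{z}$.  Then all conclusions of
Theorem~\ref{thm:mfold} hold for $f$.
\end{lemma}

\begin{proof}
Write $f(z)=\sum a_\alpha z^\alpha$.  The polynomial
$\norm{f(z)}^2=\sum \inner{a_\alpha,a_\beta} z^\alpha \bar{z}^\beta$ is
invariant under $z \mapsto (e^{i\theta_1}z_1,\ldots,e^{i\theta_n}z_n)$, so
$\inner{a_\alpha,a_\beta}=0$ for $\alpha \neq \beta$.  List the nonzero
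$a_\alpha$ in order of increasing $\abs{\alpha}$, normalize them, and complete
them to an orthonormal basis of $\C^N$.  If $U$ has this basis as its columns,
then \eqref{eq:normalform} holds with
\[
h_j(z)=\bigl(\norm{a_\alpha}z^\alpha\bigr)_{\abs{\alpha}=d_j,\ a_\alpha\neq 0},
\]
where $d_1<\cdots<d_k$ are the degrees occurring in $f$.  For a unit vector $u$
and $r>0$,
\[
\norm{f(ru)}^2=\sum_{j=1}^k \norm{h_j(u)}^2 r^{2d_j}.
\]
The left side does not depend on $u$, so neither do the coefficients
$\norm{h_j(u)}^2$.  They are positive because $h_j \not\equiv 0$.  Thus each
$h_j$ is a homogeneous sphere map, and $\norm{f}$ is a positive constant on
each $rS^{2n-1}$.
\end{proof}

\subsection{Rational \texorpdfstring{$m$}{m}-fold sphere maps}

A single pole forces the numerator to have large degree.

\begin{lemma} \label{lem:pole}
Let $n \geq 2$ and $m<\infty$.  If a rational $m$-fold sphere map
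$f=\frac{p}{q}$ is not a polynomial, then $\deg p \geq m$.
\end{lemma}

\begin{proof}
There is a point $w \neq 0$ with $q(w)=0$ and $p(w) \neq 0$.  Indeed, an
irreducible factor $g$ of $q$ fails to divide some component $p_i$ and, as
$n \geq 2$, some coordinate $z_k$.  By the Nullstellensatz, $z_kp_i$ is nonzero
at some zero $w$ of $g$.

Put $s_j=r_j^2/\norm{w}^2$.  The expression
\[
\inner{p(s_jw/t),\,p(\bar{t}w)} - R_j^2\, q(s_jw/t)\,\overline{q(\bar{t}w)}
\]
is holomorphic in $t \in \C \setminus \{0\}$.  It vanishes on the circle
$\abs{t}^2=s_j$, because there $s_jw/t$ and $\bar{t}w$ are the same point of
$r_jS^{2n-1}$.  Hence it vanishes identically, and $t=1$ gives
\[
\inner{p(s_jw),p(w)} = R_j^2\, q(s_jw)\,\overline{q(w)} = 0 .
\]
So the polynomial $s \mapsto \inner{p(sw),p(w)}$, of degree at most $\deg p$,
has the $m$ distinct zeros $s_1,\ldots,s_m$.  It is not the zero polynomial,
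as its value at $1$ is $\norm{p(w)}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mfold}]
A map satisfying (iii) satisfies (ii) with $m=\deg f+1$.  A map satisfying (ii)
is a polynomial by Lemma~\ref{lem:pole}, and so satisfies (i).  Under (i),
apply Lemmas~\ref{lem:radial} and~\ref{lem:normalform}.
\end{proof}

For completeness we check that neither degree bound can be raised.  This fact
and the idea of perturbing a positive definite form are
from~\cite[Theorems~3.7 and~3.14]{aln}.  We perturb a power of $1+\norm{z}^2$
rather than of $\norm{z}^2$, so that the monomials of lower degree also have
positive coefficients.

\begin{proposition}
Let $n \geq 2$ and $0<r_1<\cdots<r_m$.  For suitable target dimensions, there
are a polynomial map of degree $m+1$ and a rational map of degree $m$ that are
$m$-fold sphere maps with these radii and are not $(m+1)$-fold sphere maps.
\end{proposition}

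\begin{proof}
The coefficient matrix of $A_d=(1+\norm{z}^2)^d$, indexed by the monomials of
degree at most $d$, is diagonal and positive definite.  Hence every nearby real
polynomial of degree at most $d$ in each of $z$ and $\bar{z}$ is the squared
norm of a map whose components form a basis of the polynomials of degree at
most $d$.  Such a map has degree $d$ and no zeros.

Let $W=\prod_{j=1}^m(\norm{z}^2-r_j^2)$ and $L=A_m-W$, so that $L$ is a
polynomial in $\norm{z}^2$ of degree less than $m$.  Let $q=1+\epsilon z_1$,
where $0<\epsilon<1/r_m$ is small.  We obtain polynomial maps $P$ and $p$ of
degrees $m+1$ and $m$, without zeros, such that
\[
\norm{P}^2=A_{m+1}+\epsilon\abs{z_1}^2W,
\qquad
\norm{p}^2=A_m+(\abs{q}^2-1)L .
\]
Then $\norm{p/q}^2=L+W/\abs{q}^2$.  Neither $\abs{z_1}$ nor $\abs{q}$ is
constant on any sphere $rS^{2n-1}$.  So $P$ and $\frac{p}{q}$ have constant
norm on such a sphere exactly when $W$ vanishes on it.
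\end{proof}

\section{Proper mappings of ball complements}
\label{sec:complements}

Let $f \colon \C^n \to \C^N$ be entire with $f(S^{2n-1}) \subset S^{2N-1}$.
The usual polarization gives
\begin{equation} \label{eq:polarized}
\inner{f(z),f(w)}=1 \quad\text{whenever}\quad \inner{z,w}=1 .
\end{equation}
Indeed, $\inner{f(z),f(\bar{\zeta})}-1$ is holomorphic on the complex manifold
$\{(z,\zeta) : \sum z_j\zeta_j=1\}$, which is connected, being a bundle of
affine hyperplanes over $\C^n \setminus \{0\}$.  This function vanishes on the
maximally totally real submanifold $\{(z,\bar{z}) : \norm{z}=1\}$, and
therefore everywhere.

Differentiating \eqref{eq:polarized} and solving for $f$ along a Segre variety
is a classical strategy; see Webster~\cite{webster}, Cima and
Suffridge~\cite{cs}, and especially Forstneri\v{c}~\cite{forstneric}.  The next
lemma is a special case of Forstneri\v{c}'s theorem, and the proof follows that
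strategy.  It is short because we work on one complex tangent line, inside the
span of its image, where the linear system is automatically nonsingular.

\begin{lemma} \label{lem:entire}
If $n \geq 2$, then every entire map $f \colon \C^n \to \C^N$ with
$f(S^{2n-1}) \subset S^{2N-1}$ is a polynomial.
\end{lemma}

\begin{proof}
Fix orthonormal vectors $u,v \in \C^n$, and for $s,t \in \C$ expand
\[
f(u+tv)=\sum_{k=0}^\infty a_kt^k,
\qquad
f\bigl(u+s(v-\bar{t}u)\bigr)=\sum_{k=0}^\infty b_k(t)s^k .
\]
By the chain rule $b_k(t)$ is a polynomial in $\bar{t}$, and $b_k(0)=a_k$.
Since $\inner{u+tv,\,u+s(v-\bar{t}u)}=1$, we may compare powers of $\bar{s}$ in
\eqref{eq:polarized} to get $\inner{f(u+tv),b_k(t)}=\delta_{k0}$ for all $k$.

Choose a finite set $K$ such that $(a_j)_{j \in K}$ is a basis for the span of
all the $a_k$.  Then $f(u+tv)=\sum_{j \in K}x_j(t)a_j$ with entire functions
$x_j$, and
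\[
\sum_{j \in K} \inner{a_j,b_k(t)}\,x_j(t)=\delta_{k0}, \qquad k \in K .
\]
The matrix of this square system is polynomial in $t$.  At $t=0$ it is the Gram
matrix of a basis, so its determinant is not identically zero.  By Cramer's
rule the $x_j$ are rational, and being entire they are polynomials.  Thus only
finitely many $a_k$ are nonzero.

Now let $(u,v)$ vary over the manifold $M$ of orthonormal pairs, which is
compact and connected as it is an orbit of $U(n)$.  Each $a_k$ is real-analytic
on $M$, so it vanishes either identically or on a set of measure zero.  Choose
a pair outside these countably many null sets.  Only finitely many $a_k$ are
nonzero at this pair, so there is a $d$ with $a_k \equiv 0$ on $M$ for all
$k>d$.  By compactness,
\[
\norm{f(u+tv)} \leq C(1+\abs{t})^d
\qquad\text{for all } (u,v) \in M \text{ and } t \in \C .
\]
Every $z$ with $\norm{z} \geq 1$ has the form $u+tv$ with
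$t=(\norm{z}^2-1)^{1/2}$, because some unitary takes $(1,t,0,\ldots,0)$ to $z$.
So $f$ has polynomial growth, and Liouville's theorem finishes the proof.
\end{proof}

The remaining steps are the same as in~\cite{aln}.

\begin{proof}[Proof of Theorem~\ref{thm:complements}]
For $n \geq 2$, a function holomorphic outside a closed ball in $\C^n$ is the
restriction of an entire function (Hartogs).  So we may take $f$ to be entire.
For $z \in S^{2n-1}$, continuity gives $\norm{f(z)} \geq 1$ and properness
excludes $\norm{f(z)}>1$.  By Lemma~\ref{lem:entire}, $f$ is a polynomial.  It
is not constant, so $\norm{f}<1$ on $\bB_n$ by the maximum principle.  As
$\norm{f}=1$ on the sphere, $f \colon \bB_n \to \bB_N$ is proper.

Next let $p$ be a polynomial mapping $\bB_n$ properly to $\bB_N$, so that
$\norm{p}=1$ on $S^{2n-1}$.  For $\norm{z}>1$, the point $w=z/\norm{z}^2$ lies
in $\bB_n$, and \eqref{eq:polarized} gives
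$1=\inner{p(z),p(w)} \leq \norm{p(z)}\,\norm{p(w)}$.  Since $\norm{p(w)}<1$, we
get $\norm{p(z)}>1$.  Finally, assume that $\norm{p(z)} \to \infty$ as
$\norm{z} \to \infty$.  The preimage in $\C^n$ of a compact subset of
$\C^N \setminus \overline{\bB_N}$ is then closed, bounded, and disjoint from
$\overline{\bB_n}$.  Hence $p$ is a proper map of the complements.
\end{proof}

\end{document}
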